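# SGD with Decreasing Polyak Stepsizes without Bounded Iterates: Exact Rates and an Optimal Anchored Variant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orvieto, Lacoste-Julien and Loizou showed that SGD with their decreasing stochastic Polyak stepsize (DecSPS) converges at rate $\mathcal O(1/\sqrt K)$ on smooth convex finite sums, provided that the iterates stay bounded or every summand is strongly convex. We determine what happens without either hypothesis. DecSPS always converges, and its worst-case error is
$$\Theta\Big(\big(LR^2+\sigma^2(\kappa^2+\kappa\log K)\big)/\sqrt K\Big)$$
for $K\ge\max\{200,\kappa^4\}$. Here $R$ is the initial distance, $\sigma^2$ is the noise level, and $\kappa\ge1$ measures how far the stepsize cap exceeds $1/(2L)$. The rate $\mathcal O(1/\sqrt K)$ holds whenever the solution set is bounded, but it is false in general: for every schedule, it fails on a fixed sum of two functions of three variables. We then keep the stepsize and add a pull toward the starting point. The resulting method has error $\mathcal O((LR^2+\kappa\sigma^2)/\sqrt K)$ at every $K$, with no extra hypothesis and no knowledge of $L$, $R$, $\sigma$ or $K$. No algorithm can improve the product of the two coefficients in this bound by more than a constant factor.

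## 1 Introduction

We study the finite-sum problem
$$\min_{x\in\mathbb R^d}\Big[f(x)=\frac1n\sum_{i=1}^nf_i(x)\Big],\tag{1}$$
in which each $f_i$ is convex, $L$-smooth and bounded below, and the solution set $\mathcal X^*$ is non-empty. Throughout, "problem" means an instance of (1) with these properties. We fix $x^*\in\mathcal X^*$ and write $\mathrm{err}(x)=f(x)-f(x^*)$.

Stochastic gradient descent (SGD) iterates $x^{k+1}=x^k-\gamma_k\nabla f_{\mathcal S_k}(x^k)$. The minibatches $\mathcal S_k$ are independent uniform subsets of $[n]$ of size $B$, and $f_{\mathcal S}=\frac1B\sum_{i\in\mathcal S}f_i$.

Polyak-type rules choose $\gamma_k$ from the current loss, so they do not need to know $L$. The stochastic Polyak stepsize of Loizou et al. [2] reaches the exact solution under interpolation, and in general only a neighborhood of it. DecSPS [1] removes this restriction, but its guarantee involves the largest distance that the iterates ever reach. The user neither knows nor controls this distance, and the same assumption appears in later extensions [4, 5]. This paper removes it.

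### 1.1 Background and Technical Preliminaries

Fix lower bounds $\ell^*_{\mathcal S}\le\inf f_{\mathcal S}$ and a cap $\gamma_b>0$. A *schedule* is a deterministic non-decreasing sequence $c_k\ge1$, with $c_{-1}=c_0$. Put $b=c_0\gamma_b$. The stepsize of [1] is
$$\gamma_k=\frac{\eta_k}{c_k},\qquad \eta_k=\min\Big\{\frac{f_{\mathcal S_k}(x^k)-\ell^*_{\mathcal S_k}}{\|\nabla f_{\mathcal S_k}(x^k)\|^2},\ \eta_{k-1}\Big\},\qquad\eta_{-1}=b.\tag{DecSPS}$$

**Problem constants.** We use
$$R=\|x^0-x^*\|,\quad \sigma^2=\mathbb E[f_{\mathcal S}(x^*)-\ell^*_{\mathcal S}],\quad \tilde L=\max\Big\{L,\frac1{2b}\Big\},\quad \kappa=2b\tilde L.$$
The quantity $\sigma^2$ is called $\hat\sigma_B^2$ in [1]. The number $\kappa\ge1$ measures overshoot of the cap and has nothing to do with strong convexity.

**Schedules and averages.** Let
$$H_K=\sum_{k<K}\frac1{c_k},\qquad Q_K=\sum_{k<K}\frac1{c_k^2},\qquad\theta_K=\max_{k<K}\frac{k+1}{c_k^2}\le Q_K.$$
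The two averages we consider are $\bar x^K=\frac1K\sum_{k<K}x^k$ and $\tilde x^K=\frac1{H_K}\sum_{k<K}x^k/c_k$. We also set $D_K=\max_{k\le K}\|x^k-x^*\|$.

### 1.2 Main Contributions

The analysis in [1] leaves two questions.

**Question (1):** How fast does DecSPS converge under convexity and smoothness alone? In particular, is the rate $\mathcal O(1/\sqrt K)$?

**Question (2):** What is the best guarantee that can be stated with the initial distance $R$ in place of $D_K$?

Our answers are listed below and in Table 1.

- In §3 we bound the error of DecSPS for every schedule, with no extra hypothesis. For $c_k=\sqrt{k+1}$ the rate is $\mathcal O(\log K/\sqrt K)$, for both the average and the last iterate. For the average, the logarithm disappears when $\mathcal X^*$ is bounded.
- In §4 we show that the bound is sharp in all of $L,R,\sigma,\kappa,K$. We also show that no schedule gives $\mathcal O(1/\sqrt K)$ on every problem, even with problem-dependent constants.
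- In §5 we answer Question (2). An anchored version of DecSPS attains $\mathcal O(1/\sqrt K)$ on every problem, and its bound is optimal among all algorithms.

| Method | Source | Extra assumption | $\mathbb E\,\mathrm{err}(\bar x^K)$ |
|---|---|---|---|
| DecSPS | [1] | iterates within distance $D$ | $\mathcal O((\tilde LD^2+\sigma^2)/\sqrt K)$ |
| DecSPS | [1] | every $f_i$ strongly convex | $\mathcal O(1/\sqrt K)$ |
| DecSPS | [3] | level-set condition on every $f_{\mathcal S}$ | $\mathcal O(1/\sqrt K)$ |
| DecSPS | Prop. 2 | $\mathcal X^*$ bounded | $\mathcal O(1/\sqrt K)$ |
| DecSPS | Cor. 1, Thm. 3 | **none** | $\mathcal O((\tilde LR^2+\sigma^2(\kappa^2+\kappa\log K))/\sqrt K)$, sharp |
| AncSPS | Thms. 5, 6 | **none** | $\mathcal O((\tilde LR^2+\kappa\sigma^2)/\sqrt K)$, optimal |

*Table 1: Guarantees without interpolation, for $c_k=\sqrt{k+1}$.*

## 2 Background on DecSPS

The result we improve is the following.

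**Theorem 1** ([1, Theorems 3 and 4]). *If $D_K\le D$ almost surely, then SGD with DecSPS satisfies*
$$\mathbb E\,\mathrm{err}(\bar x^K)\le\frac{2c_{K-1}\tilde LD^2}{K}+\frac{\sigma^2H_K}{K}.$$
*If every $f_i$ is strongly convex and $c_k=\sqrt{k+1}$, then $D$ can be chosen independent of $K$, and the rate is $\mathcal O(1/\sqrt K)$.*

**Remark 1 (Zero gradients).** When the minibatch gradient vanishes, we read the ratio in (DecSPS) as $+\infty$ and count the iteration. We do not resample, so the minibatches remain i.i.d.

**Related work on the boundedness assumption.** The closest work is that of Bauschke and Tung [3]. They prove boundedness when every $f_{\mathcal S}$ has a minimizer and its sublevel sets, with the minimizers removed, are bounded. They also exhibit divergence along one particular sequence of minibatches. AdaSPS [4] and the momentum variants in [5] assume bounded iterates or use projections.

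Other Polyak-type rules use a deterministic cap that tends to zero. These include the truncated model [6, 10], the diminishing rules of [7, 8], and the related NGN stepsize [9, 10]. They have guarantees on unbounded domains, but those bounds do not give $\mathcal O(1/\sqrt K)$ at all times for a single run. They also do not cover DecSPS, whose factor $\eta_k$ can be changed by the current sample arbitrarily late.

**Related work on lower bounds.** Ou and Wang [12] prove a logarithmic loss for the average iterate of AdaGrad, on instances that depend on the horizon. Li, Chen and Wang [11] characterize time-uniform high-probability rates of SGD by a reciprocal-square summability condition. Corollary 2 finds the same condition for the expected error of DecSPS on each fixed finite sum. We credit other borrowed ideas where we use them.

## 3 Removing the bounded iterates assumption

The main step is to control $D_K$ in mean square. Define
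$$\mathcal E_K=\tilde LR^2+\sigma^2(\kappa Q_K+\kappa^2\theta_K).$$

**Theorem 2.** *There is an absolute constant $C$ such that, for every problem, batch size, schedule and $K\ge1$, SGD with DecSPS satisfies*
$$\tilde L\,\mathbb ED_K^2\le C\mathcal E_K,\qquad \mathbb E\,\mathrm{err}(\bar x^K)\le\frac{Cc_{K-1}}{K}\,\mathcal E_K,\qquad\mathbb E\,\mathrm{err}(\tilde x^K)\le\frac{C}{H_K}\,\mathcal E_K.$$

The difficulty is the correlation between $\gamma_k$ and the sampled gradient. It enters only through the drops $\eta_{k-1}-\eta_k$, which sum to at most $b$. This lets us charge the whole bias to a single maximum of independent variables.

**Corollary 1.** *For $c_k=\sqrt{k+1}$ and $K\ge2$,*
$$\mathbb E\,\mathrm{err}(\bar x^K)\le C'\,\frac{\tilde LR^2+\sigma^2(\kappa^2+\kappa\log K)}{\sqrt K},$$
*where $C'$ is an absolute constant.*

This follows from $\theta_K=1$ and $Q_K\le1+\log K$. In the next two statements the constants may depend on the problem.

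**Proposition 1 (Last iterate).** *For $c_k=\sqrt{k+1}$, on every problem, $\mathbb E\,\mathrm{err}(x^K)=\mathcal O(\log K/\sqrt K)$.*

**Proposition 2 (Bounded solution set).** *For $c_k=\sqrt{k+1}$, if $\mathcal X^*$ is bounded, then $\mathbb E\sup_k\|x^k-x^*\|^2<\infty$ and $\mathbb E\,\mathrm{err}(\bar x^K)=\mathcal O(1/\sqrt K)$.*

The hypothesis of Proposition 2 concerns $f$ alone. It covers unregularized logistic regression with a unique minimizer and $B=1$. There the individual losses have no minimizer, so neither [1, Theorem 4] nor the boundedness theorem of [3] applies.

## 4 Drift in the DecSPS dynamics

### 4.1 The exact worst case

Each term of Corollary 1 is necessary.

**Theorem 3.** *Let $c_k=\sqrt{k+1}$, $L\ge1/(2\gamma_b)$ and $K\ge\max\{200,\kappa^4\}$. Consider all $L$-smooth problems with initial distance at most $R$ and noise level at most $\sigma^2$. The supremum of $\mathbb E\,\mathrm{err}(\bar x^K)$ over them is within absolute constant factors of*
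$$\frac{LR^2+\sigma^2(\kappa^2+\kappa\log K)}{\sqrt K}.$$
*The lower bound is attained by one-dimensional least squares with $B=1$, and it also holds for $x^K$.*

The $\kappa^2$ term comes from a lopsided version of the two-quadratic example in [1, §4]. Hence the bias described there, although asymptotically harmless for DecSPS, leaves a trace in the rate.

### 4.2 Failure of the rate $1/\sqrt K$ on a fixed problem

The instances in Theorem 3 depend on $K$, and each has a unique minimizer. So one could still hope for $\mathcal O(1/\sqrt K)$ on every fixed problem. This is false.

**Counterexample.** Take two functions whose average is minimized on a strip $|u|\le\phi(w)$, with $\phi$ increasing, concave and bounded. Sampling noise moves $u$ across the strip, and each contact with a wall increases $w$. If $Q_K\to\infty$, then $w\to\infty$ almost surely. We add a third variable and a sequence of weak penalties, each of which the iterates violate for a long time before it takes effect. Noise-driven motion along a set of minimizers is known from the study of implicit regularization [15, 16]. Here it determines the rate of a convex problem.

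**Theorem 4.** *Fix $\gamma_b$ and a schedule with $H_K\to\infty$. Let $\epsilon_K>0$ satisfy $\liminf_K\epsilon_KH_K/Q_K=0$. There is a problem with $n=2$, $d=3$, $B=1$ and $\ell^*_{\mathcal S}=0$ on which SGD with DecSPS satisfies*
$$\limsup_{K\to\infty}\ \mathbb E\,\mathrm{err}(\bar x^K)/\epsilon_K=\infty.$$
*The same holds for $\tilde x^K$ and $x^K$.*

By Theorems 2 and 4, $Q_K/H_K$ is the exact rate of $\tilde x^K$ for every such schedule. It is also the exact rate of $\bar x^K$ when $H_K=\mathcal O(K/c_{K-1})$. For $c_k=\sqrt{k+1}$, the rate $\log K/\sqrt K$ of the average and of the last iterate cannot be improved by any unbounded factor. Changing the schedule helps only up to the following limit.

**Corollary 2.** *Let $\epsilon_K>0$ tend to zero, with $K\epsilon_K$ non-decreasing. Some schedule gives $\mathbb E\,\mathrm{err}(\bar x^K)=\mathcal O(\epsilon_K)$ on every problem if and only if $\sum_K(K\epsilon_K)^{-2}<\infty$.*

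Thus DecSPS can attain $(\log K)^p/\sqrt K$ on every problem exactly when $p>1/2$.

## 5 AncSPS: the optimal rate without extra assumptions

To stop the drift, we keep the stepsize (DecSPS) and contract toward $x^0$ by the same factor by which the stepsize shrinks. With $\gamma_{-1}=\gamma_b$, the update is
$$x^{k+1}=x^0+\frac{\gamma_k}{\gamma_{k-1}}\Big(x^k-\gamma_k\nabla f_{\mathcal S_k}(x^k)-x^0\Big).\tag{AncSPS}$$
It needs no new parameter and no further oracle call.

The contraction itself comes from Halpern's iteration [17], dual averaging [18] and stabilized mirror descent [19]. The new issue is that $\gamma_k/\gamma_{k-1}$ depends on the current sample and can be tiny, while the gradients are unbounded.

**Theorem 5.** *For every problem, batch size, schedule and $K\ge1$, AncSPS satisfies*
$$\mathbb E\,\mathrm{err}(\bar x^K)\le\frac{10c_{K-1}\tilde LR^2}{K}+\frac{16\kappa\sigma^2H_K}{K}.$$
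*For $c_k=\sqrt{k+1}$, the right side is at most $(10\tilde LR^2+32\kappa\sigma^2)/\sqrt K$.*

Up to constants, this is Theorem 1 with $R$ in place of $D$ and a factor $\kappa$ on the noise. That factor cannot be removed by any method.

**Theorem 6.** *Fix $b>0$, $\bar\kappa\ge1$ and $K\ge1$. Consider a possibly randomized algorithm that inspects at most $K$ summands, chosen in any way and revealed in full. Suppose that for every $L\le\bar\kappa/(2b)$, on every one-dimensional $L$-smooth problem with $B=1$, its output $\hat x$ satisfies*
$$\mathbb E\,\mathrm{err}(\hat x)\le\frac{A_1\tilde LR^2+A_2\sigma^2}{\sqrt K},\qquad\text{where }0<A_1\le\sqrt K/16.$$
*Then $A_1A_2\ge\bar\kappa/512$.*

AncSPS achieves $A_1A_2=320\bar\kappa$. The proof hides one rare summand, as in the impossibility results for tuning-free optimization [20, 21].

## 6 Conclusions and Future Work

DecSPS converges on all smooth convex finite sums, but without bounded iterates it loses a logarithm, and no schedule restores the rate $1/\sqrt K$. Anchoring restores it, with optimal dependence on the cap. Two points remain open. Our bounds for DecSPS match in all parameters only for $K\ge\max\{200,\kappa^4\}$. Also, AncSPS gives $\mathcal O(1/K)$ for $\sigma=0$ by choosing $c_k=1$, and we have not shown that this choice can be automated, as it is in [4] for bounded iterates.

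# Supplementary Material

Appendix A collects basic inequalities. Appendices B, C and D prove the results of §3, §4 and §5.

## A Technical Preliminaries

Let $\mathbb E_k$ denote expectation given $\mathcal S_0,\dots,\mathcal S_{k-1}$. Over a finite horizon there are finitely many sample paths, so integrability is automatic. Set
$$g_k=\nabla f_{\mathcal S_k}(x^k),\quad a_k=\nabla f_{\mathcal S_k}(x^*),\quad y_k=x^k-x^*,\quad r_k=\|y_k\|^2,$$
$$\Delta_k=f_{\mathcal S_k}(x^k)-\ell^*_{\mathcal S_k},\quad\delta_k=f_{\mathcal S_k}(x^*)-\ell^*_{\mathcal S_k},\quad X_k=(2-1/c_k)(\Delta_k-\delta_k).$$
Then $\Delta_k,\delta_k\ge0$, $\mathbb E_ka_k=0$, $\mathbb E_k\delta_k=\sigma^2$ and $\mathbb E_kX_k\ge\mathrm{err}(x^k)$.

The next three inequalities hold for both DecSPS and AncSPS. Smoothness gives $\|\nabla f_{\mathcal S}\|^2\le2L(f_{\mathcal S}-\ell^*_{\mathcal S})$. Together with the definition of $\eta_k$, this yields
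$$\frac1{2\tilde L}\le\eta_k\le\eta_{k-1}\le b,\qquad\eta_k\|g_k\|^2\le\Delta_k,\qquad\|a_k\|^2\le2L\delta_k.\tag{2}$$
Convexity gives
$$\langle a_k,y_k\rangle\le\Delta_k-\delta_k\le\langle g_k,y_k\rangle.\tag{3}$$
Expanding the square and using (2) and (3), as in [1],
$$\|y_k-\gamma_kg_k\|^2\le r_k+\gamma_k(\delta_k/c_k-X_k)\le r_k+\gamma_k(2\delta_k-\Delta_k).\tag{4}$$

We use two classical facts. First, a gradient step of length at most $2/L$ on a convex $L$-smooth function is nonexpansive. Second, a square-integrable martingale with $M_0=0$ and predictable quadratic variation $\langle M\rangle$ satisfies
$$\mathbb E\max_{k\le K}|M_k|\le3\,\mathbb E\langle M\rangle_K^{1/2}.\tag{5}$$
To see (5), stop just before $\langle M\rangle$ exceeds $t^2$. This bounds $\mathbb P(\max|M_k|>t)$ by $\mathbb P(\langle M\rangle_K>t^2)+t^{-2}\mathbb E\min\{\langle M\rangle_K,t^2\}$. Now integrate over $t>0$.

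## B Convergence of DecSPS without bounded iterates

### B.1 Proof of Theorem 2

Sums run over $0\le k<K$ unless indicated. Let $\mathcal D=(\mathbb ED_K^2)^{1/2}$.

**Step 1: the bias.** Define $\beta_k=\|y_k\|\,\mathbb E_k[(\eta_{k-1}-\eta_k)\|a_k\|]/c_k$. Since $\eta_{k-1}$ and $y_k$ are determined by the past and $\mathbb E_ka_k=0$,
$$\mathbb E_k[\gamma_k\langle a_k,y_k\rangle]=-\frac1{c_k}\mathbb E_k[(\eta_{k-1}-\eta_k)\langle a_k,y_k\rangle]\ge-\beta_k.$$
By (3), it follows that
$$\Pi_k:=\mathbb E_k[\gamma_k(\Delta_k-\delta_k)]+\beta_k\ge0.$$

Let $\beta=\mathbb E\sum\beta_k$. With $D_{-1}=0$, we have $\|y_k\|\le\sum_{j\le k}(D_j-D_{j-1})$. The drops of $\eta_k$ sum to at most $b$, and $D_j-D_{j-1}$ is independent of $(a_k)_{k\ge j}$. Therefore
$$\beta\le b\sum_{j<K}\mathbb E\Big[(D_j-D_{j-1})\max_{j\le k<K}\frac{\|a_k\|}{c_k}\Big]\le b\,\mathcal D\sqrt{\theta_K}\ \mathbb E\max_{k<K}\frac{\|a_k\|}{\sqrt{k+1}}.$$
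The last maximum exceeds $t$ with probability at most
$$\sum_{j\ge1}\mathbb P(\|a_0\|^2>jt^2)\le\frac{\mathbb E\|a_0\|^2}{t^2}\le\frac{2L\sigma^2}{t^2}.$$
Its mean is thus at most $2\sigma\sqrt{2L}$. Since $2bL\le\kappa$,
$$\beta\le2\sigma\sqrt{b\kappa\theta_K}\ \mathcal D.\tag{6}$$

**Step 2: the squared steps.** Let $V=\mathbb E\sum\gamma_k^2\|g_k\|^2$ and $\Pi=\mathbb E\sum\Pi_k$. By (2) and $c_k\ge1$,
$$V\le\mathbb E\sum\frac{\gamma_k\delta_k+\gamma_k(\Delta_k-\delta_k)}{c_k}\le b\sigma^2Q_K+\Pi.$$
Put $Z_k=\gamma_k\langle g_k,y_k\rangle$. Then
$$r_{k+1}=r_k-2Z_k+\gamma_k^2\|g_k\|^2,\qquad\mathbb E_kZ_k\ge\Pi_k-\beta_k,\tag{7}$$
where the inequality uses (3). Hence $0\le\mathbb Er_K\le R^2-2\Pi+2\beta+V$. Substituting $\Pi\ge V-b\sigma^2Q_K$ gives
$$V\le W:=R^2+2b\sigma^2Q_K+2\beta.$$

**Step 3: the maximum.** The martingale $M_m=\sum_{k<m}(Z_k-\mathbb E_kZ_k)$ satisfies $\langle M\rangle_K\le D_K^2\sum\mathbb E_k[\gamma_k^2\|g_k\|^2]$. By (5) and Cauchy–Schwarz, $\mathbb E\max_{m\le K}|M_m|\le3\mathcal D\sqrt V$. Summing (7) and using $\Pi_k\ge0$,
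$$\mathcal D^2\le R^2+V+2\beta+6\mathcal D\sqrt V\le2W+6\mathcal D\sqrt W.$$
Thus $\mathcal D^2\le40W$. Inserting (6) and applying Young's inequality,
$$\mathcal D^2\le80R^2+160\,b\sigma^2Q_K+160^2\,b\kappa\sigma^2\theta_K.$$
Since $b\tilde L=\kappa/2$, this is the first claim.

**Step 4: function values.** By (4), $X_k\le(r_k-r_{k+1})/\gamma_k+\delta_k/c_k$. Both $1/\gamma_k$ and $1/\eta_k$ are non-decreasing. Summation by parts, as in [1], gives
$$\sum X_k\le\frac{D_K^2}{\gamma_{K-1}}+\sum\frac{\delta_k}{c_k},\qquad\sum\frac{X_k}{c_k}\le\frac{D_K^2}{\eta_{K-1}}+\sum\frac{\delta_k}{c_k^2}.$$
Taking expectations and using (2),
$$\sum\mathbb E\,\mathrm{err}(x^k)\le2c_{K-1}\tilde L\mathcal D^2+\sigma^2H_K,\qquad\sum\frac{\mathbb E\,\mathrm{err}(x^k)}{c_k}\le2\tilde L\mathcal D^2+\sigma^2Q_K.\tag{8}$$
Jensen's inequality and $H_K\le c_{K-1}Q_K$ finish the proof. ∎

### B.2 Proof of Proposition 1

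We couple DecSPS with a run whose stepsize is determined by the past, and then use the suffix-averaging argument of [13]. For deterministic stepsizes under componentwise smoothness, see [14]. Constants here may depend on the problem.

Let $m=\lfloor K/2\rfloor$, with $K$ so large that $b/c_m\le1/L$. Define
$$\hat x^m=x^m,\qquad\hat x^{k+1}=\hat x^k-\frac{\eta_{k-1}}{c_k}\nabla f_{\mathcal S_k}(\hat x^k).$$
Nonexpansiveness gives, for $m\le k\le K$,
$$\|x^k-\hat x^k\|\le\sum_{j=m}^{k-1}\frac{\eta_{j-1}-\eta_j}{c_j}\|g_j\|\le\frac b{c_m}\Big(\max_{\mathcal S}\|\nabla f_{\mathcal S}(x^*)\|+LD_K\Big).$$
By Theorem 2, $\mathbb E\|x^k-\hat x^k\|^2=\mathcal O(\log K/K)$. Smoothness gives $\mathrm{err}(x)\le2\,\mathrm{err}(x')+L\|x-x'\|^2$. So the expected errors of $x^k$ and $\hat x^k$ bound each other up to a factor $2$ and an additive $\mathcal O(\log K/K)$.

Let $N_K=1+\max_{m\le k\le K}\mathbb E\,\mathrm{err}(x^k)$ and $\Gamma_k=\mathbb E[\eta_{k-1}\mathrm{err}(\hat x^k)]$. Then
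$$\mathbb E\|\nabla f_{\mathcal S_k}(\hat x^k)\|^2\le2L\big(\mathbb E\,\mathrm{err}(\hat x^k)+\sigma^2\big)=\mathcal O(N_K).$$
Fix $j\in[m,K]$ and expand $\|\hat x^{k+1}-\hat x^j\|^2$ for $j\le k\le K$. Using convexity and $\eta_{k-1}\le\eta_{j-1}$, and summing over $k$,
$$\sum_{k=j}^K\frac{\Gamma_k-\Gamma_j}{c_k}\le\mathcal O\Big(N_K\frac{K-j+1}K\Big).$$
Let $A_j$ be the average of $\Gamma_j,\dots,\Gamma_K$ with weights $1/c_k$. The last display gives $A_j-\Gamma_j\le\mathcal O(N_K/\sqrt K)$. Hence, for $j<K$,
$$A_{j+1}-A_j=\frac{1/c_j}{\sum_{k=j+1}^K1/c_k}(A_j-\Gamma_j)\le\mathcal O\Big(\frac{N_K}{(K-j)\sqrt K}\Big).$$
By (8), $A_m=\mathcal O(\log K/\sqrt K)$. Since $A_K=\Gamma_K$ and $\eta_{K-1}\ge1/(2\tilde L)$, summing over $j$ gives
$$\mathbb E\,\mathrm{err}(x^K)=\mathcal O(N_K\log K/\sqrt K).$$
Theorem 2 gives $N_K=\mathcal O(\log K)$, so $\mathbb E\,\mathrm{err}(x^K)\to0$. Therefore $N_K=\mathcal O(1)$, and the claim follows. ∎

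### B.3 Proof of Proposition 2

Let $N=\binom nB$ and $A=2b\max_{\mathcal S}(f_{\mathcal S}(x^*)-\ell^*_{\mathcal S})$. By (2) and (4),
$$r_{k+1}\le r_k+\frac{A-\Delta_k/(2\tilde L)}{c_k}.$$
A convex function on $\mathbb R^d$ with a non-empty bounded solution set is coercive. So we can choose $\rho\ge R^2$ such that $\mathrm{err}(x)\ge2\tilde LN(A+1)$ whenever $\|x-x^*\|^2>\rho$.

Let $I_k$ indicate that $\mathcal S_k$ is the first minibatch, in a fixed order, that maximizes $f_{\mathcal S}(x^k)-\ell^*_{\mathcal S}$. This maximum is at least $\mathrm{err}(x^k)$. The variables $\zeta_k=A-N(A+1)I_k$ are i.i.d., bounded and of mean $-1$. Whenever $r_k>\rho$, we have $r_{k+1}\le r_k+\zeta_k/c_k$. Considering the last visit to $\{r\le\rho\}$,
$$\sup_kr_k\le\rho+A+\sup_{j\le m}\Big(\sum_{k=j}^m\frac{\zeta_k}{c_k}\Big)_+.$$
Choose $\lambda>0$ with $\mathbb E\exp(s\zeta_0)\le1$ for all $s\in[0,\lambda]$. For each $j$, the process $\exp(\lambda c_j\sum_{k=j}^m\zeta_k/c_k)$ is a supermartingale in $m$. By its maximal inequality and a union bound, the last supremum exceeds $t>0$ with probability at most $\sum_j\exp(-\lambda t\sqrt{j+1})$. This is integrable over $t\ge1$, so $\mathbb E\sup_kr_k<\infty$. The rate follows from (8). ∎

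## C Lower bounds for DecSPS

### C.1 Proof of Theorem 3

The upper bound is Corollary 1. Dividing all losses by $L$ and multiplying $\gamma_b$ by $L$ leaves the iterates unchanged. So assume $L=1$ and $b=\kappa/2$.

Put $n=2\lceil3\sqrt K\rceil$. Then $n\le K/2$, $n\le8\sqrt K$ and $\kappa\le\sqrt n$. Each instance below has $\ell_i^*=0$ and
$$f_i(x)=\frac{h_i}2(x-z_i)^2,\qquad h_1=1,\quad 0\le h_i\le\frac1\kappa\ \ (i\ge2),\quad\sum h_i\le3,\quad\sum h_iz_i=0.$$
Thus $x^*=0$ and $\mathrm{err}(x)=\mu x^2/2$ with $1/n\le\mu\le3/n$. The Polyak ratio of $f_i$ is $1/(2h_i)$ wherever its gradient is nonzero. Hence $\eta_k=b$ until $f_1$ is drawn at a point other than $z_1$, and $\eta_k=1/2$ from then on.

Let $E$ be an event determined by the first $n$ draws, on which $\eta_{n-1}=1/2$ and $x^0,\dots,x^n\ge0$. On $E$, we have $\mathbb E_kx^{k+1}=(1-\mu/(2c_k))x^k$ for $k\ge n$. So for $n\le k\le K$,
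$$\mathbb E_nx^k\ge(1-\mu\sqrt K)x^n\ge x^n/2,$$
and consequently $\mathbb E_n\bar x^K\ge x^n/4$. By Jensen's inequality,
$$\min\{\mathbb E\,\mathrm{err}(\bar x^K),\ \mathbb E\,\mathrm{err}(x^K)\}\ge\frac{\mathbb E[(x^n)^2\mathbf 1_E]}{256\sqrt K}.\tag{9}$$

Let $E_0$ be the event that, among the first $n$ draws, $f_1$ appears exactly once, at a time $\tau\in[n/2,n)$. Its probability is $\frac12(1-1/n)^{n-1}\ge1/6$. We now give one instance for each term.

**The term $R^2$.** Take $z_1=0$, $h_i=0$ for $i\ge2$, and $x^0=R>0$. On $E_0$, we have $x^n\ge R/2$.

**The term $\kappa\sigma^2\log K$.** Take $x^0=z_1=0$, $h_2=h_3=1/\kappa$, $z_2=-z_3=\sigma\sqrt{\kappa n}$, and all other $h_i=0$. The noise level is $\sigma^2$.

For $j<n/2$, let $E_j'\subset E_0$ be the event that $f_2$ is drawn at time $j$ and the remaining $n-2$ draws have index above $3$. These events are disjoint, and each has probability
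$$\frac1{2n}(1-3/n)^{n-2}\ge\frac{\mathrm e^{-4}}{2n}.$$
On $E_j'$, we have $x^{j+1}=z_2/(2c_j)$ and $x^n\ge z_2/(4c_j)$. For their union $E$,
$$\mathbb E[(x^n)^2\mathbf 1_E]\ge\frac{\mathrm e^{-4}}{32}\kappa\sigma^2\sum_{j<n/2}\frac1{j+1}\ge\frac{\mathrm e^{-4}}{64}\kappa\sigma^2\log K.$$

**The term $\kappa^2\sigma^2$.** If $\kappa<18$, the previous term dominates it up to a constant, so let $\kappa\ge18$. Put $z=\sigma\sqrt n$. Take $x^0=0$ and $z_1=-z$, and for $i\ge2$ take $z_i=z$ and $h_i=1/(n-1)$. The noise level is again $\sigma^2$.

On $E_0$, the iterates increase toward $z$ until time $\tau$. Since $H_\tau\ge\sqrt{n/2}$,
$$x^\tau\ge z\big(1-\exp(-\kappa/\sqrt{8n})\big)\ge\kappa\sigma/6.$$
The step at time $\tau$ subtracts at most $z/c_\tau\le\sqrt2\sigma$. The later steps before time $n$ move toward $z$ again. Hence $x^n\ge\kappa\sigma/12$.

Applying (9) to the worst of the three instances proves the theorem. ∎

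### C.2 Proof of Theorem 4

**Step 1: the functions.** Choose increasing integers $K_j$ such that
$$\epsilon_{K_j}\le8^{-j}Q_{K_j}/H_{K_j}\quad\text{and}\quad H_{K_j}\ge6.$$
Put $P_j=\max\{1,2^{-j}Q_{K_j}^{1/2}\}$ and
$$\phi(w)=\sum_{j\ge1}2^{-j}(1-\mathrm e^{-w/P_j})\quad(w\ge0),\qquad\phi(w)=\phi'(0)w\quad(w<0).$$
Then $\phi$ is concave, $\phi\le1$, $0<\phi'\le1$, and $\phi'$ is $1$-Lipschitz.

Let $\psi_\rho(s)=\int_0^s\min\{t_+,\rho\}\,dt$ and $\psi=\psi_1$. Define
$$F_\pm(u,v,w)=2\pm u+\psi(u-\phi(w))+\psi(-u-\phi(w))+q(v,w),$$
$$q(v,w)=\sum_{i\ge1}\mu_i\psi_{\rho_i}(w-\alpha_iv).$$
The parameters $0<\mu_i\le2^{-i}$, $0<\alpha_i\le1$ and $\rho_i>0$ are chosen in Step 4.

The functions $F_\pm$ are convex. They are $8$-smooth, since each wall term is $3$-smooth and $q$ is $2$-smooth. They are nonnegative, since $\psi(|u|-\phi(w))\ge|u|-3/2$. Their average is at least $2+q$ and equals $2$ at the origin, which is therefore a minimizer.

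Take the two summands $F_\pm/(16b)$ and $x^0=(0,0,1)$. These are $1/(2b)$-smooth, so $\eta_k=b$ by (2). Thus DecSPS is SGD on $F_\pm$ with stepsizes $t_k=1/(16c_k)$, and
$$\mathrm{err}\ge q/(16b).$$

**Step 2: dynamics with finitely many penalties.** Suppose $q$ has finitely many terms. Let $\alpha$ be the smallest $\alpha_i$, with $\alpha=1$ if there are none. Let $\varepsilon_k=\pm1$ be the sampled sign, and put
$$\lambda_k=t_k\psi'(|u_k|-\phi(w_k)),\qquad\nu_k=t_k\sum_i\mu_i\psi'_{\rho_i}(w_k-\alpha_iv_k).$$
We claim that $w_k\ge\alpha v_k\ge0$ for all $k$. If this holds at time $k$, then $0\le\phi(w_k)\le1$, so at most one wall is active, and
$$u_{k+1}=u_k-t_k\varepsilon_k-\lambda_k\operatorname{sgn}u_k,\qquad w_{k+1}=w_k+\lambda_k\phi'(w_k)-\nu_k,\qquad\alpha\nu_k\le v_{k+1}-v_k\le\nu_k.$$
Also $\nu_k\le t_k(w_k-\alpha v_k)$. Therefore $w_{k+1}-\alpha v_{k+1}\ge(1-2t_k)(w_k-\alpha v_k)\ge0$, which proves the claim.

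Set $p_k=w_k+v_k/\alpha$ and $\Lambda_m=\sum_{k<m}\lambda_k$. Then $p_{k+1}\ge p_k+\lambda_k\phi'(w_k)$ and $w_k\le p_k\le2w_k/\alpha^2$. So $p_k$ is non-decreasing, and by concavity of $\phi$,
$$p_m\ge1+\Lambda_m\phi'(p_m),\qquad w_k\ge\alpha^2p_m/2\quad(k\ge m).\tag{10}$$

If $|u_k|>2$, then $\lambda_k=t_k$ and $|u_{k+1}|\le|u_k|$. Hence $|u_k|\le3$ for all $k$. Squaring the recursion for $u_k$ gives
$$u_{k+1}^2\ge u_k^2+t_k^2-7\lambda_k-2t_k\varepsilon_ku_k,$$
and summing gives
$$7\Lambda_m\ge Q_m/256-9-2\sum_{k<m}t_k\varepsilon_ku_k.$$
The last sum is a martingale with variance at most $9Q_m/256$. By Chebyshev's inequality, once $Q_m$ exceeds an absolute constant,
$$\mathbb P(\Lambda_m\ge Q_m/2000)\ge1-\mathcal O(1/Q_m)\ge1/2.\tag{11}$$
In particular, if $Q_m\to\infty$, then the monotone sequence $\Lambda_m$ tends to infinity almost surely. By (10), so does $w_k$.

**Step 3: the output is far away.** Let $m_j$ be the least $m$ with $H_m\ge H_{K_j}/2$. Since $1/c_k$ is non-increasing and at most $1$,
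$$\frac{m_j}{K_j}\le\frac{H_{m_j}}{H_{K_j}}\le\frac23,\qquad\frac{Q_{m_j}}{Q_{K_j}}\ge\frac{H_{m_j}}{H_{K_j}}\ge\frac12.$$
So each of $\bar x^{K_j}$, $\tilde x^{K_j}$ and $x^{K_j}$ puts weight at least $1/3$ on indices $k\ge m_j$. We call any of these three points the output.

Suppose $p_{m_j}<P_j$. Then $P_j>1$, so $Q_{m_j}>4^j/2$. Moreover $\phi'(p_{m_j})\ge2^{-j}/(\mathrm eP_j)$, and (10) gives
$$\Lambda_{m_j}\le\mathrm e\,2^jP_j^2\le2\mathrm e\,2^{-j}Q_{m_j}.$$
By (11), for all large $j$ we therefore have $p_{m_j}\ge P_j$ with probability at least $1/2$. On this event, (10) and $w_k\ge0$ show that the $w$-coordinate of the output is at least $\alpha^2P_j/6$.

**Step 4: choosing the penalties.** Suppose terms $1,\dots,i-1$ have been chosen, with smallest slope $\alpha$. Call the problem with only these terms the truncated problem. For an index $j$ larger than all those used before, put
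$$\mu_i=1/H_{K_j},\qquad\rho_i=\alpha^2P_j/18.$$
Since $Q_K\le H_K\to\infty$, we can take $j$ so large that Step 3 applies and
$$\mu_i\le2^{-i},\qquad\alpha^42^j\ge i,\qquad\mu_i\rho_i\le\mu_{i-1}\rho_{i-1}/2\quad(\text{if }i\ge2).$$
The truncated problem has finitely many sample paths up to time $K_j$. Choose $\alpha_i\in(0,\alpha]$ such that $\alpha_iv_k\le\rho_i$ on all of them. By Step 3, the output of the truncated problem satisfies $w-\alpha_iv\ge2\rho_i$ with probability at least $1/2$.

Now compare it with the full problem, using the same samples. The terms of $q$ with index at least $i$ have total gradient norm at most $2\sqrt2\mu_i\rho_i$. Gradient steps on the truncated summands are nonexpansive. So up to time $K_j$, the two trajectories differ by at most
$$2\sqrt2\,\mu_i\rho_i\sum_{k<K_j}t_k=\sqrt2\rho_i/8.$$
This changes $w-\alpha_iv$ by at most $\rho_i/4$. With probability at least $1/2$, the output of the full problem thus has $w-\alpha_iv\ge\rho_i$, and hence $q\ge\mu_i\rho_i^2/2$. For an absolute constant $c>0$, its expected error is at least
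$$\frac{\mu_i\rho_i^2}{64b}\ge\frac cb\,\alpha^44^{-j}\frac{Q_{K_j}}{H_{K_j}}\ge\frac cb\,\alpha^42^j\epsilon_{K_j}\ge\frac cb\,i\,\epsilon_{K_j}.$$
Letting $i\to\infty$ proves the theorem. ∎

### C.3 Proof of Corollary 2

If the series converges, take $c_k=(k+1)\epsilon_{k+1}/\epsilon_1$. Then $\mathcal E_K$ is bounded, and Theorem 2 gives the rate.

Conversely, suppose a schedule gives the rate on every problem. For $f(x)=x^2/(4b)$ with $n=1$, the iteration is $x^{k+1}=(1-1/(2c_k))x^k$. Convergence therefore forces $H_K\to\infty$. Theorem 4 then yields a constant $A$ with $Q_K\le A\epsilon_KH_K$ for all $K$.

Put $Y_N=\sum_{K\le N}Q_K^2(K\epsilon_K)^{-2}$. By Hardy's inequality,
$$Y_N\le A^2\sum_{K\le N}(H_K/K)^2\le4A^2Q_N.$$
Hence, for $N\ge2$,
$$(N\epsilon_N)^{-2}=\frac{Y_N-Y_{N-1}}{Q_N^2}\le16A^4\Big(\frac1{Y_{N-1}}-\frac1{Y_N}\Big),$$
which is summable. ∎

## D Convergence and optimality of AncSPS

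### D.1 Proof of Theorem 5

Put
$$t_k=\frac{\gamma_k}{\gamma_{k-1}}\in(0,1],\qquad\lambda_k=\frac1{\gamma_k}-\frac1{\gamma_{k-1}}=\frac{1-t_k}{\gamma_k},\qquad\Phi_k=\frac{r_k}{\gamma_{k-1}}.$$
Let $z_k=x^k-\gamma_kg_k$ and $s_k=\|z_k-x^*\|^2$. Since $x^{k+1}=(1-t_k)x^0+t_kz_k$, the identity for the squared norm of a convex combination gives
$$\Phi_{k+1}=\lambda_kR^2+\frac{s_k-(1-t_k)\|z_k-x^0\|^2}{\gamma_{k-1}}.\tag{12}$$

We use (12) twice. First, drop the negative term and apply (4) to get $\Phi_{k+1}\le\Phi_k+\lambda_kR^2+2\delta_k$. Summing,
$$r_k\le R^2+2\gamma_{k-1}\sum_{j<k}\delta_j.\tag{13}$$

Second, use $\|z_k-x^0\|^2\ge s_k/2-R^2$ and $(1-t_k)/\gamma_{k-1}\le\lambda_k$. This gives
$$\Phi_{k+1}\le2\lambda_kR^2+\frac{1+t_k}2\cdot\frac{s_k}{\gamma_{k-1}}.$$
With $\omega_k=t_k(1+t_k)/2\le1$, inequality (4) turns this into
$$\omega_kX_k\le\Phi_k-\Phi_{k+1}+2\lambda_kR^2+\frac{\delta_k}{c_k}-\frac{1-t_k}2\Phi_k.\tag{14}$$

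It remains to bound $(1-\omega_k)X_k$. By (2) and (3), $\Delta_k-\delta_k\le\sqrt{\Delta_kr_k/\eta_k}$. Solving this quadratic inequality,
$$(\Delta_k-\delta_k)_+\le\frac{r_k}{\eta_k}+\sqrt{\frac{\delta_kr_k}{\eta_k}}.$$
We have $1-\omega_k\le\frac32(1-t_k)$ and $X_k\le2(\Delta_k-\delta_k)_+$. Young's inequality then gives
$$(1-\omega_k)X_k\le(1-t_k)\Big(\frac{3r_k}{\eta_k}+\frac{\Phi_k}2+\frac{9\gamma_{k-1}\delta_k}{2\eta_k}\Big).\tag{15}$$
The middle term cancels the last term of (14). For the other two, (2), (13) and $\eta_k\ge\gamma_k$ give
$$\frac{(1-t_k)r_k}{\eta_k}\le\lambda_kR^2+4\tilde L(\gamma_{k-1}-\gamma_k)\sum_{j<k}\delta_j,\qquad\frac{\gamma_{k-1}}{\eta_k}\le\frac\kappa{c_{k-1}}.$$
Moreover,
$$\sum_{k<K}(\gamma_{k-1}-\gamma_k)\sum_{j<k}\delta_j\le\sum_{j<K}\gamma_j\delta_j\le b\sum_{j<K}\frac{\delta_j}{c_j}.$$
Add (14) and (15), and sum over $k<K$. On every sample path,
$$\sum_{k<K}X_k\le\frac{5R^2}{\gamma_{K-1}}+(1+6\kappa)\sum_{k<K}\frac{\delta_k}{c_k}+\frac{9\kappa}2\sum_{k<K}\frac{\delta_k}{c_{k-1}}.$$
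Finally, $1/\gamma_{K-1}\le2\tilde Lc_{K-1}$ and $\sum_{k<K}1/c_{k-1}\le2H_K$. Take expectations and apply Jensen's inequality. For $c_k=\sqrt{k+1}$, use $H_K\le2\sqrt K$. ∎

### D.2 Proof of Theorem 6

Rescale the losses so that $\bar\kappa/(2b)=1$. Let $n=2K$, $x^0=0$ and $\ell^*_i=0$, and put
$$\mu=\frac{16A_1}{\bar\kappa\sqrt K}\le\frac1{\bar\kappa}.$$

First take $f_i(x)=\frac\mu2(x-1)^2$ for all $i$. Here $R=1$, $\sigma=0$ and $\tilde L=1/\bar\kappa$. The assumed guarantee gives $\mathbb E(\hat x-1)^2\le1/8$, so $\mathbb P(\hat x\ge1/2)\ge1/2$. At least half of the indices go uninspected in every run. Hence there is an index $i$ such that
$$\mathbb P(\hat x\ge1/2\text{ and }i\text{ is not inspected})\ge1/4.$$

Now replace this summand by $\frac12(x+z)^2$, where $z=(n-1)\mu$. The event above has the same probability on the new problem. The new problem is $1$-smooth, with $x^*=0$ and $R=0$. Writing $\mu'=(1+z)/n$, it has
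$$\mathrm{err}(x)=\frac{\mu'x^2}2,\qquad\sigma^2=\frac{z\mu'}2.$$
The guarantee therefore requires
$$\frac{\mu'}{32}\le\mathbb E\,\mathrm{err}(\hat x)\le\frac{A_2z\mu'}{2\sqrt K}.$$
Since $z\le2K\mu$, we conclude that $A_2\ge1/(32\mu\sqrt K)=\bar\kappa/(512A_1)$. ∎
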